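\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\DU}{\mathcal{DU}}
\newcommand{\BT}{\mathcal{BT}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\First}{\textup{\textsc{First}}}
\newcommand{\Leaf}{\textup{\textsc{Leaf}}}

\title{A short bijection between two Entringer families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Entringer numbers count down-up permutations by their first letter. Poupard showed that they also count binary increasing trees by the leaf of their minimal path, and Gelineau, Shin and Zeng found a bijection that explains this. We give a shorter proof of their theorem, with a different bijection. Using at most one complementation and one reversal, we split a down-up permutation into two down-up words, which then play the part of the two subtrees of the root. The inverse is determined by a parity.
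\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The coefficients $E_n$ in the expansion
\[
\tan x+\sec x=\sum_{n\ge0}E_n\frac{x^n}{n!}
=1+x+\frac{x^2}{2!}+2\frac{x^3}{3!}+5\frac{x^4}{4!}+16\frac{x^5}{5!}+\cdots
\]
are the \emph{Euler numbers}. A permutation $\pi=\pi_1\pi_2\dots\pi_n$ of $[n]=\{1,\dots,n\}$ is \emph{down-up} if $\pi_1>\pi_2<\pi_3>\cdots$. We write $\DU_n$ for the set of these permutations and put $\First(\pi)=\pi_1$. By a theorem of Andr\'e~\cite{And79}, the set $\DU_n$ has $E_n$ elements. For instance,
\[
\DU_4=\{2143,\ 3142,\ 3241,\ 4132,\ 4231\}.
\]
The \emph{Entringer number} $E_{n,k}$ counts the $\pi\in\DU_n$ with $\First(\pi)=k$. Entringer~\cite{Ent66} showed that
\begin{equation}\label{eq:ent}
E_{n,k}=E_{n,k-1}+E_{n-1,n+1-k}\qquad(2\le k\le n).
\end{equation}
Following \cite{GSZ11}, we call an array of sets with cardinalities $E_{n,k}$ an \emph{Entringer family}.

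Let $X$ be a finite set of integers. A \emph{binary increasing tree} on $X$ is a rooted tree with vertex set $X$ in which every vertex has at most two children and is smaller than each of them. The children are not ordered. We write $\BT(X)$ for the set of these trees, and $\BT_n=\BT([n])$. The \emph{minimal path} of a nonempty tree $T$ starts at the root and moves to the smallest child for as long as there is a child. Its last vertex is denoted by $\Leaf(T)$.

These trees are counted by $E_n$, as shown by Foata and Sch\"utzenberger~\cite{FS73}, and Donaghey~\cite{Don75} put them in bijection with down-up permutations. Poupard~\cite{Pou82} proved analytically that the sets $\{T\in\BT_n:\Leaf(T)=k\}$ form an Entringer family. Donaghey's bijection does not account for this refinement, and Kuznetsov, Pak and Postnikov~\cite{KPP94} asked for a combinatorial explanation. One was supplied by the main theorem of \cite{GSZ11}; see also Shin's note~\cite{Shi10}.

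\begin{thm}[Gelineau--Shin--Zeng]\label{thm:main}
For every $n\ge1$, one can construct an explicit bijection $\Psi:\DU_n\to\BT_n$ such that
\[
\Leaf(\Psi(\pi))=\First(\pi)\qquad\text{for all }\pi\in\DU_n .
\]
\end{thm}

The proofs in \cite{GSZ11,Shi10} follow the recurrence \eqref{eq:ent}, and imitate each of its steps by one of three operations on trees. Shin and Zeng~\cite{SZ21} later described the same map more directly. Foata and Han~\cite[Theorem~1.1(iii)]{FH16} obtained an equivalent result, in the language of Andr\'e permutations, by composing three bijections.

The purpose of this paper is to prove Theorem~\ref{thm:main} more simply. Instead of carrying the natural recurrence for permutations over to trees, we carry the natural recurrence for trees over to permutations. Removing the root of a tree on $[n]$, $n\ge2$, leaves two subtrees, one of them possibly empty, and the minimal path continues in the one that contains $2$. So it is enough to split a down-up permutation into two down-up words in such a way that the word containing $2$ keeps the first letter.

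The tools for this are classical. Cutting an alternating permutation at an extreme letter goes back to Andr\'e. Building a tree recursively from such cuts, with the help of complementation, is the method of Donaghey's bijection (see also \cite{Cal09}), and similar cuts and complements are used in \cite{DE11}. What is new here, to our knowledge, is the particular splitting rule. We present it in Section~\ref{s:split} and deduce Theorem~\ref{thm:main} in Section~\ref{s:trees}. Neither section relies on any of the results quoted above. Section~\ref{s:final} compares the construction with the earlier ones.

\section{The splitting $\sigma$ of down-up permutations}\label{s:split}

All our words have distinct integers as letters, and $|w|$ is the length of $w$. A word is \emph{down-up} if $w_1>w_2<w_3>\cdots$ and \emph{up-down} if $w_1<w_2>w_3<\cdots$. Words of length $0$ or $1$ are of both types. Let $\DU(X)$ be the set of down-up words whose set of letters is $X$.

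The \emph{reverse} $w^R$ is $w$ read backwards. The \emph{complement} $\overline{w}$ is obtained by replacing, for every $i$, the $i$th smallest letter of $w$ by the $i$th largest letter of $w$. Both operations are involutions and keep the set of letters. Complementation exchanges down-up and up-down words, and so does reversal on words of even length.

\begin{lem}\label{lem:cut}
Let $w=u\,m\,v$, where $m$ is the smallest letter of $w$.
\begin{itemize}
\item[(i)] If $|w|\ge2$, then $w$ is down-up if and only if $|u|$ is odd and $u$, $v$ are down-up.
\item[(ii)] The word $w$ is up-down if and only if $|u|$ is even and $u^R$, $v$ are down-up.
\end{itemize}
\end{lem}

\begin{proof}
The letter $m$ is smaller than its neighbours. Hence the required inequalities that involve $m$ hold exactly when its position is even in (i), and odd in (ii). The other inequalities then say that $u$ is of the type required of $w$ and that $v$ is down-up. In (ii), as $|u|$ is even, $u$ is up-down if and only if $u^R$ is down-up.
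\end{proof}

Suppose that $|X|\ge2$, and let $a<b$ be the two smallest elements of $X$. Let $\PP(X)$ be the set of pairs $(\lambda,\mu)$ of down-up words such that $\lambda\mu$ is a permutation of $X\setminus\{a\}$ and $b$ is a letter of $\lambda$. The word $\mu$ may be empty. Given $\pi\in\DU(X)$, write $\pi=\alpha\,a\,\beta$ and set
\begin{equation}\label{eq:sigma}
\sigma(\pi)=
\begin{cases}
(\alpha,\ \beta) & \text{if $b$ is in $\alpha$},\\[2pt]
(\alpha\,b\,\gamma^R,\ \delta) & \text{if $b$ is in $\beta$, where $\overline{\beta}=\gamma\,b\,\delta$}.
\end{cases}
\end{equation}

\begin{ex}
For $\pi=74859$ we have $a=4$, $b=5$, $\alpha=7$ and $\beta=859$. Then $\overline{\beta}=895$, so $\gamma=89$, the word $\delta$ is empty, and $\sigma(\pi)=(7598,\emptyset)$.
\end{ex}

\begin{thm}\label{thm:split}
The map $\sigma$ is a bijection from $\DU(X)$ to $\PP(X)$. If $\sigma(\pi)=(\lambda,\mu)$, then $\First(\lambda)=\First(\pi)$.
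\end{thm}

\begin{proof}
By Lemma~\ref{lem:cut}(i), the words $\alpha$ and $\beta$ are down-up and $|\alpha|$ is odd. In particular $\alpha$ is a nonempty prefix of both $\pi$ and $\lambda$, so $\First(\lambda)=\First(\pi)$.

In the first case of \eqref{eq:sigma}, it follows that $(\lambda,\mu)\in\PP(X)$ and that $|\lambda|$ is \emph{odd}. In the second case, $\overline\beta$ is up-down with smallest letter $b$. By Lemma~\ref{lem:cut}(ii), $|\gamma|$ is even and $\gamma^R$, $\delta$ are down-up. Then $\lambda=\alpha\,b\,\gamma^R$ is down-up by Lemma~\ref{lem:cut}(i). Thus $(\lambda,\mu)\in\PP(X)$ and $|\lambda|$ is \emph{even}.

Now take any $(\lambda,\mu)\in\PP(X)$. The parity of $|\lambda|$ tells us which case a preimage must belong to.
\begin{itemize}
\item If $|\lambda|$ is odd, the only possible preimage is
\[
\pi=\lambda\,a\,\mu .
\]
This word is down-up by Lemma~\ref{lem:cut}(i). In it $b$ precedes $a$, so $\sigma(\pi)=(\lambda,\mu)$.
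\item If $|\lambda|$ is even, define $\alpha$ and $\gamma$ by $\lambda=\alpha\,b\,\gamma^R$. The only possible preimage is
\[
\pi=\alpha\,a\,\overline{\gamma\,b\,\mu}.
\]
As $|\lambda|\ge2$, Lemma~\ref{lem:cut}(i) shows that $\alpha$, $\gamma^R$ are down-up and that $|\alpha|$ is odd, so $|\gamma|$ is even. Hence $\gamma\,b\,\mu$ is up-down by Lemma~\ref{lem:cut}(ii), and $\pi$ is down-up by Lemma~\ref{lem:cut}(i). In it $b$ follows $a$, so $\sigma(\pi)=(\lambda,\mu)$.\qedhere
\end{itemize}
\end{proof}

\section{The splitting of binary trees}\label{s:trees}

\subsection{Removing the root}

Keep $X$, $a$ and $b$ as above, and let $\BT(\emptyset)$ consist of the empty tree. Let $\QQ(X)$ be the set of pairs $(L,M)$ of binary increasing trees whose vertex sets are disjoint with union $X\setminus\{a\}$, and such that $b$ is a vertex of $L$. For such a pair, let $\langle a;L,M\rangle$ be the tree with root $a$ and subtrees $L$ and $M$. If $M$ is empty, then $a$ has only one child.

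In any $T\in\BT(X)$ the root is $a$, and the parent of $b$, being smaller than $b$, is also $a$. So $T=\langle a;L,M\rangle$ for exactly one pair $(L,M)\in\QQ(X)$: the tree $L$ is the subtree rooted at $b$, and $M$ is the subtree rooted at the other child of $a$, if there is one. Since $b$ is the smallest child of $a$, we have
\begin{equation}\label{eq:leaf}
\Leaf(\langle a;L,M\rangle)=\Leaf(L).
\end{equation}

\subsection{The bijection $\Psi:\DU(X)\to\BT(X)$}

If $|X|\le1$, there is one word and one tree on $X$, and $\Psi$ sends the former to the latter. If $|X|\ge2$, define recursively
\begin{equation}\label{eq:Psi}
\Psi(\pi)=\langle a;\Psi(\lambda),\Psi(\mu)\rangle,\qquad\text{where }(\lambda,\mu)=\sigma(\pi).
\end{equation}

\begin{thm}\label{thm:Psi}
For every finite set $X$ of integers, $\Psi$ is a bijection from $\DU(X)$ to $\BT(X)$. If $X$ is nonempty, then $\Leaf(\Psi(\pi))=\First(\pi)$ for all $\pi\in\DU(X)$.
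\end{thm}

\begin{proof}
We use induction on $|X|$, the case $|X|\le1$ being clear. For $|X|\ge2$, the map $\Psi$ is the composite
\[
\DU(X)\xrightarrow{\ \sigma\ }\PP(X)\xrightarrow{\ \Psi\times\Psi\ }\QQ(X)\xrightarrow{\ \langle a;\,\cdot\,,\,\cdot\,\rangle\ }\BT(X).
\]
The first arrow is a bijection by Theorem~\ref{thm:split}, the second by the induction hypothesis for the subsets of $X\setminus\{a\}$, and the third by the previous subsection. Finally, \eqref{eq:leaf}, the induction hypothesis and Theorem~\ref{thm:split} give in turn
\[
\Leaf(\Psi(\pi))=\Leaf(\Psi(\lambda))=\First(\lambda)=\First(\pi).\qedhere
\]
\end{proof}

The case $X=[n]$ is Theorem~\ref{thm:main}.

\begin{ex}\label{ex:big}
Take $\pi=748591623$, the running example of \cite{GSZ11}. Figure~\ref{fig:big} shows the successive splittings and the tree $\Psi(\pi)$. Its minimal path $1,2,4,5,7$ ends at $\First(\pi)=7$.
\end{ex}

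\begin{figure}[ht]
\centering
$\begin{array}{c|c|c|c|c}
\text{word} & a,\,b & \overline{\beta}\ \text{(if needed)} & \lambda & \mu\\
\hline
748591623 & 1,\,2 & 263 & 748592 & 63\\
748592 & 2,\,4 & & 74859 & \emptyset\\
74859 & 4,\,5 & 895 & 7598 & \emptyset\\
7598 & 5,\,7 & & 7 & 98\\
98 & 8,\,9 & & 9 & \emptyset\\
63 & 3,\,6 & & 6 & \emptyset
\end{array}$
\qquad\qquad
\begin{tikzpicture}[baseline=(current bounding box.center),x=8mm,y=7.5mm,
  every node/.style={inner sep=2pt,font=\small}]
\node (v1) at (0,0) {$1$};
\node (v2) at (0,1) {$2$};
\node (v3) at (1,1) {$3$};
\node (v4) at (0,2) {$4$};
\node (v6) at (1,2) {$6$};
\node (v5) at (0,3) {$5$};
\node[draw] (v7) at (0,4) {$7$};
\node (v8) at (1,4) {$8$};
\node (v9) at (1,5) {$9$};
\draw[very thick] (v1)--(v2)--(v4)--(v5)--(v7);
\draw (v1)--(v3)--(v6);
\draw (v5)--(v8)--(v9);
\end{tikzpicture}
\caption{\label{fig:big}From the permutation $748591623$ to its tree}
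\end{figure}

\begin{rmk}
The same induction shows that every left-to-right minimum of $\pi$, and not only $\pi_1$, lies on the minimal path of $\Psi(\pi)$. Indeed, apart from the root $a$, these minima are the left-to-right minima of $\alpha$, and $\alpha$ is a prefix of $\lambda$.
\end{rmk}

\section{Concluding remarks}\label{s:final}

\subsection{Comparison with the earlier bijections}

In \cite{GSZ11} a permutation is first turned into an encoding sequence. Each term of that sequence then changes the current tree, by inserting two vertices along the minimal path, exchanging two labels, or regrafting subtrees. To invert the map, one must recognize from the tree which operation came last. The version in \cite{Shi10} has no encoding sequences but uses the same three operations, and the route in \cite{FH16} passes through Andr\'e permutations of both kinds. In \eqref{eq:Psi} there is no intermediate family, a subtree is never altered once it is built, and the two cases of $\sigma$ are told apart by the parity of $|\lambda|$.

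Our map is not the one of \cite{GSZ11}: in Example~\ref{ex:big} the parent of $8$ is $5$, whereas in their tree it is $4$. Their operations have the further merit of explaining \eqref{eq:ent} by local moves on trees. With the present bijection, that recurrence reaches the trees only by transport from the permutations.

\subsection{The case $n=4$}

Table~\ref{tab:four} lists $\sigma$ and $\Psi$ on $\DU_4$. The first letter of each permutation and the leaf of each minimal path are in bold.

\begin{table}[ht]
\centering
$\begin{array}{c|c|c|c}
\pi & \sigma(\pi) & \text{minimal path of }\Psi(\pi) & \text{other edges}\\
\hline
\mathbf{2}143 & (2,\,43) & 1\to\mathbf{2} & 1\to3\to4\\
\mathbf{3}142 & (32,\,4) & 1\to2\to\mathbf{3} & 1\to4\\
\mathbf{3}241 & (324,\,\emptyset) & 1\to2\to\mathbf{3} & 2\to4\\
\mathbf{4}132 & (42,\,3) & 1\to2\to\mathbf{4} & 1\to3\\
\mathbf{4}231 & (423,\,\emptyset) & 1\to2\to3\to\mathbf{4} & \text{none}
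\end{array}$
\medskip
\caption{\label{tab:four}The bijection $\Psi:\DU_4\to\BT_4$}
\end{table}

\begin{thebibliography}{KPP94}

\bibitem[And79]{And79}
D.~Andr\'e, \emph{D\'eveloppement de $\sec x$ et $\tan x$}, C. R. Acad. Sci. Paris 88 (1879), 965--967.

\bibitem[Cal09]{Cal09}
D.~Callan, \emph{A note on downup permutations and increasing 0-1-2 trees}, preprint (2009).

\bibitem[DE11]{DE11}
E.~Deutsch and S.~Elizalde, \emph{Cycle up-down permutations}, Australas. J. Combin. 50 (2011), 187--199; arXiv:0909.5199.

\bibitem[Don75]{Don75}
R.~Donaghey, \emph{Alternating permutations and binary increasing trees}, J. Combin. Theory Ser. A 18 (1975), 141--148.

\bibitem[Ent66]{Ent66}
R.~C.~Entringer, \emph{A combinatorial interpretation of the Euler and Bernoulli numbers}, Nieuw Arch. Wisk. 14 (1966), 241--246.

\bibitem[FH16]{FH16}
D.~Foata and G.-N.~Han, \emph{Andr\'e permutation calculus: a twin Seidel matrix sequence}, S\'em. Lothar. Combin. 73 (2016), Art. B73e, 54 pp.; arXiv:1601.04371.

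\bibitem[FS73]{FS73}
D.~Foata and M.-P.~Sch\"utzenberger, \emph{Nombres d'Euler et permutations alternantes}, in: A Survey of Combinatorial Theory (J.~N.~Srivastava et al., eds.), North-Holland, Amsterdam, 1973, 173--187.

\bibitem[GSZ11]{GSZ11}
Y.~Gelineau, H.~Shin and J.~Zeng, \emph{Bijections for Entringer families}, European J. Combin. 32 (2011), 100--115; arXiv:1004.2179.

\bibitem[KPP94]{KPP94}
A.~G.~Kuznetsov, I.~M.~Pak and A.~E.~Postnikov, \emph{Increasing trees and alternating permutations}, Russian Math. Surveys 49 (1994), no.~6, 79--114.

\bibitem[Pou82]{Pou82}
C.~Poupard, \emph{De nouvelles significations \'enum\'eratives des nombres d'Entringer}, Discrete Math. 38 (1982), 265--271.

\bibitem[Shi10]{Shi10}
H.~Shin, \emph{A refined bijection between alternating permutations and 0-1-2 increasing trees}, arXiv:1003.4564 (2010).

\bibitem[SZ21]{SZ21}
H.~Shin and J.~Zeng, \emph{More bijections for Entringer and Arnold families}, Electron. Res. Arch. 29 (2021), 2167--2185; arXiv:2006.00507.

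\end{thebibliography}

\end{document}
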